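\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\uu{{\underline{u}}}
\def\uw{{\underline{w}}}
\def\tru{{{\rm tr}\,u^{ij}}}

\begin{document}
\title[Prescribed Gau{\ss} curvature via sublevel sets]
{Prescribed Gau{\ss} Curvature in Exterior Domains via Sublevel Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finster and Schn\"urer on convex
graphs of prescribed Gau{\ss} curvature over exterior domains which are
close to a cone. It needs no second derivative estimates at the outer
boundary of the approximating domains, and it shows that the decay
assumptions of the theorem can be omitted.
\end{abstract}

\maketitle

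\section{Introduction}
The Dirichlet problem for equations of Monge-Amp\`ere type was solved on
bounded strictly convex domains in~\cite{cns, kr}, and on arbitrary smooth
bounded domains, given a subsolution, in~\cite{gs, guan}. On exterior
domains, solutions of quadratic growth are constructed for example
in~\cite{cl, lb}. Graphs of prescribed Gau{\ss} curvature with conical
growth were found by Finster and Schn\"urer~\cite{fs}; see~\cite{hx, ju}
for related curvature equations. Here we give a simpler proof of the main
theorem of~\cite{fs}.

Let $K\subset\R^n$, $n\ge2$, be the closure of a non-empty bounded open set
with smooth boundary, and put $\Omega=\R^n\setminus K$. Neither set has to
be connected. We call a function \emph{strictly convex} if its Hessian is
positive definite at every point. The problem is to find a strictly convex
$u\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{problem}
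\left\{\begin{array}{rcll}
{\mathcal K}[u]\equiv\dfrac{\det D^2u}{(1+|Du|^2)^{\frac{n+2}{2}}}
&=&f(x,u)&\mbox{in }\Omega,\\[1em]
u&=&u_0&\mbox{on }\partial K,
\end{array}\right.
\end{equation}
which is \emph{close to a cone}, meaning that $u-r$ is bounded, where
$r=|x|$. A \emph{subsolution} is a strictly convex
$\uu\in C^\infty(\overline\Omega)$ with ${\mathcal K}[\uu]\ge f(x,\uu)$ in
$\Omega$ and $\uu=u_0$ on $\partial K$.

\begin{theorem}\label{main}
Let $u_0\in C^\infty(\partial K)$, and let $f=f(x,z)\in
C^\infty(\overline\Omega\times\R)$ satisfy $f>0$ and $f_z\ge0$. If there is
a subsolution $\uu$ which is close to a cone, then~\eqref{problem} has a
strictly convex solution $u\in C^\infty(\overline\Omega)$ which is close to
a cone.
\end{theorem}

This contains \cite[Theorem~1.1]{fs}, where it is assumed in addition that
\begin{equation}\label{extra}
\begin{gathered}
\sup\left(f\,r^{n+1}\right)<\infty,\qquad
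\sup\frac{|Df|+|D^2f|}{f}<\infty,\\
|D(\uu-r)|={\mathcal O}(r^{-1}),\qquad
|D^2(\uu-r)|+|D^3\uu|={\mathcal O}(r^{-2}).
\end{gathered}
\end{equation}

Our starting point, as in~\cite{fs}, is the existence theorem for bounded
domains \cite[Theorem~1.1]{guan}; see also~\cite{gs} and
\cite[Theorem~4.4]{sp}.

\begin{theorem}[Guan]\label{compact}
Let $G\subset\R^n$ be a bounded open set with smooth boundary, and let
$0<\psi\in C^\infty(\overline G\times\R\times\R^n)$ with $\psi_z\ge0$.
Suppose that $\uw\in C^\infty(\overline G)$ is strictly convex and
$\det D^2\uw\ge\psi(x,\uw,D\uw)$. Then there is a strictly convex
$w\in C^\infty(\overline G)$ with
\[
\det D^2w=\psi(x,w,Dw)\quad\mbox{and}\quad w\ge\uw\quad\mbox{in }G,
\qquad w=\uw\quad\mbox{on }\partial G .
\]
\end{theorem}

Apart from this, we quote only the standard Evans--Krylov and Schauder
estimates. The proof of Theorem~\ref{main} runs as follows. After a
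translation, which changes $r$ by a bounded function, the origin is an
interior point of $K$. Fix $R_0$ with $K\subset B_{R_0}$ and write
$\Omega_R=B_R\setminus K$. For $R>2R_0$, Theorem~\ref{compact} provides a
strictly convex $u^R\in C^\infty(\overline{\Omega}_R)$ with
\begin{equation}\label{approx}
{\mathcal K}[u^R]=f(x,u^R)\quad\mbox{and}\quad u^R\ge\uu
\quad\mbox{in }\Omega_R,\qquad
u^R=\uu\quad\mbox{on }\partial\Omega_R .
\end{equation}
We want to let $R\to\infty$. In~\cite{fs}, $D^2u^R$ is bounded on all of
$\Omega_R$, and most of the work goes into the sphere $\partial B_R$. There
one needs decay rates for the gradient and for the tangential and mixed
second derivatives, and barriers that scale suitably with $R$. This is the
purpose of~\eqref{extra}. However, local bounds are enough to pass to the
limit. Since $u^R\ge\uu\to\infty$, a sublevel set $\{u^R<M\}$ lies in a
ball that does not depend on $R$. Pogorelov's estimate with the weight
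$M-u^R$ therefore bounds $D^2u^R$ locally in terms of its values on
$\partial K$, and the outer boundary never enters.

The bounds for $u^R$ and $Du^R$ are proved in Section~\ref{sec2}.
Section~\ref{sec3} bounds $D^2u^R$ on $\partial K$. This step is taken over
from~\cite{guan} without proof in~\cite{fs}. A reader who does the same may
skip Section~\ref{sec3}, and then the argument consists of
Lemmas~\ref{C1} and~\ref{pogorelov}. Section~\ref{sec4} contains the
estimate on sublevel sets and the passage to the limit.

The techniques are classical. The computation in Lemma~\ref{pogorelov} is
Pogorelov's~\cite{po}, in the form for gradient dependent equations found
in \cite[Section~17.6]{gt} and~\cite{tu}. It has been combined with an
exhaustion before, for entire solutions by Chou and Wang~\cite{cw}, and for
the asymptotic Plateau problem in hyperbolic space by Sui and
Sun~\cite{ss}. The barrier in Lemma~\ref{mixed} is that of~\cite{guan}. Our
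contribution is the observation that this local method replaces the whole
analysis at infinity in~\cite{fs}. We also avoid the usual barrier argument
for the double normal derivative by a second application of
Theorem~\ref{compact}, see Lemma~\ref{tangential}. We know of no reference
for this device, but it may well have been noticed before.

\section{Lower Order a priori Estimates}\label{sec2}
\begin{notation}
Until the final proof we write $u$ for $u^R$. Subscripts on functions are
partial or directional derivatives, $(u^{ij})$ is the inverse of $D^2u$,
and $\tru$ is its trace. Repeated indices $i,j,k,l$ are summed, unless a
summation sign indicates the range. The letter $c$ stands for positive
constants that do not depend on $R$. We put
\[ a=\sup_\Omega|\uu-r|<\infty . \]
\end{notation}

\begin{lemma}\label{C1}
In $\overline\Omega_R$ we have $|u-r|\le a$ and $|Du|\le c$.
\end{lemma}
\begin{proof}
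Clearly $u\ge\uu\ge r-a$. As $0$ is interior to $K$, each $x\in\Omega_R$
lies on an open radial segment in $\Omega_R$ whose end points belong to
$\partial\Omega_R$. On this segment $u-r$ is convex, and at the end points
$u-r=\uu-r\le a$. Hence $u-r\le a$.

Given a unit vector $e$, let $y$ be the first point of $\partial\Omega_R$
on the ray from $x$ in the direction $e$. On $[x,y]$, the function $u$ is
convex, while $u-\uu$ is non-negative and vanishes at $y$. Thus
\[ u_e(x)\le u_e(y)\le\uu_e(y), \]
so that $|Du|\le\sup_\Omega|D\uu|$. This supremum is finite, because
convexity gives $\uu_e(y)\le\uu(y+e)-\uu(y)\le1+2a$ whenever
$|y|\ge R_0+1$.
\end{proof}

With $g(x,z,p)=\log f(x,z)+\frac{n+2}{2}\log(1+|p|^2)$, the equation reads
\begin{equation}\label{logeq}
\log\det D^2u=g(x,u,Du).
\end{equation}
We use the linear operator
\[ Lw=u^{ij}w_{ij}-g_{p_i}(x,u,Du)\,w_i . \]
Then $Lu=n-g_{p_i}u_i$, and differentiating~\eqref{logeq} gives
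$Lu_k=g_{x_k}+g_zu_k$. If $x$ stays in a fixed bounded set, then
$(x,u,Du)$ stays in a fixed compact set by Lemma~\ref{C1}. On every fixed
bounded set, $g$ and its first and second derivatives at $(x,u,Du)$ are
therefore bounded independently of $R$, and
\begin{equation}\label{basic}
c^{-1}\le\det D^2u\le c,\qquad |Lu|\le c,\qquad |Lu_k|\le c .
\end{equation}

\section{$C^2$-Estimates at the Inner Boundary}\label{sec3}
In this section we work in the fixed set $\overline\Omega_{2R_0}$. Let
$x_0\in\partial K$, let $\nu$ be the unit normal at $x_0$ pointing into
$\Omega$, and let $\tau$ be a unit tangent vector at $x_0$. The constants
will not depend on $x_0$ or $\tau$.

\begin{lemma}[Tangential derivatives]\label{tangential}
$c^{-1}\le u_{\tau\tau}(x_0)\le c$.
\end{lemma}
\begin{proof}
Take a smooth convex function $\chi$ on $\R^n$ with $\chi=0$ in $B_{R_0}$
and $\chi\ge2a$ on $\partial B_{2R_0}$. By~\eqref{basic} there is an
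$\varepsilon>0$, independent of $R$, which is smaller than both $\det D^2u$
and $\det D^2(\uu+\chi)$ on $\overline\Omega_{2R_0}$.
Theorem~\ref{compact} yields a strictly convex
$v\in C^\infty(\overline\Omega_{2R_0})$, independent of $R$, with
\[
\det D^2v=\varepsilon\quad\mbox{in }\Omega_{2R_0},\qquad
v=\uu+\chi\quad\mbox{on }\partial\Omega_{2R_0}.
\]
Since $u\le\uu+2a$, we have $u\le v$ on $\partial\Omega_{2R_0}$. An
interior maximum of $u-v$ would give $0<D^2u\le D^2v$ and hence
$\det D^2u\le\varepsilon$, which is false. So $\uu\le u\le v$, with
equality on $\partial K$.

Consequently $u_\nu=(1-\theta)\uu_\nu+\theta v_\nu$ at $x_0$ for some
number $\theta\in[0,1]$. The function $u-(1-\theta)\uu-\theta v$ vanishes
on $\partial K$, and its gradient vanishes at $x_0$. Differentiating it
twice along a curve in $\partial K$, we get
\[
u_{\tau\tau}=(1-\theta)\,\uu_{\tau\tau}+\theta\,v_{\tau\tau}
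\quad\mbox{at }x_0 .
\]
The claim follows, as $\uu$ and $v$ are fixed functions which are smooth
and strictly convex up to $\partial K$.
\end{proof}

\begin{lemma}[Mixed derivatives]\label{mixed}
$|u_{\tau\nu}(x_0)|\le c$.
\end{lemma}
\begin{proof}
Let $d={\rm dist}(\cdot,K)$ and $U=\{0<d<\delta\}$. For small $\delta$ we
have $U\subset B_{R_0}$ and $d\in C^\infty(\overline U)$. Fix $\mu>0$ with
$D^2\uu\ge3\mu I$ in $\Omega_{R_0}$, and set
\[
\vartheta=u-\uu+\sqrt\delta\,d-\frac{d^2}{2\sqrt\delta},\qquad
P=\mu I+\frac{1}{\sqrt\delta}\,Dd\otimes Dd .
\]
Then $\vartheta=0$ on $\partial K$ and $\vartheta\ge\frac12\delta^{3/2}$ on
$\{d=\delta\}$. If $\delta$ is so small that $\sqrt\delta\,|D^2d|\le\mu$ in
$U$, then $D^2\vartheta\le D^2u-\mu I-P$ there. With constants independent
of small $\delta$, we obtain
\[
L\vartheta\le c-\mu\,\tru-u^{ij}P_{ij},\qquad
u^{ij}P_{ij}\ge n\left(\frac{\det P}{\det D^2u}\right)^{\frac1n}
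\ge c^{-1}\delta^{-\frac1{2n}},
\]
by the inequality of arithmetic and geometric means and~\eqref{basic}. We
can thus fix $\delta$, independently of $R$, such that
\[ L\vartheta\le-\mu\,(1+\tru)\quad\mbox{in }U . \]

The vector field $X=\tau-\langle\tau,Dd\rangle Dd$ is tangent to
$\partial K$ and equals $\tau$ at $x_0$. Hence $w=X^k(u-\uu)_k$ vanishes on
$\partial K$, and $|w|\le c$ in $U$. From $u^{ij}u_{jk}=\delta^i_k$ we get
\[ L(X^ku_k)=X^kLu_k+2\,{\rm div}\,X+u_kLX^k, \]
so $|Lw|\le c\,(1+\tru)$ by~\eqref{basic}. For a large constant $A$
independent of $R$, it follows that $L(A\vartheta\pm w)<0$ in $U$ and
$A\vartheta\pm w\ge0$ on $\partial U$. By the maximum principle,
$|w|\le A\vartheta$ in $U$. Both sides vanish at $x_0$, and therefore
$|w_\nu|\le A\vartheta_\nu\le c$ at $x_0$. Finally,
$|w_\nu-u_{\tau\nu}|\le c$ at $x_0$ by Lemma~\ref{C1}.
\end{proof}

\begin{lemma}\label{boundary}
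$|D^2u|\le c$ on $\partial K$.
\end{lemma}
\begin{proof}
Choose orthonormal coordinates in which $e_n=\nu$ and the tangential block
of $D^2u(x_0)$ is diagonal. Expanding the determinant, we find that at
$x_0$
\[
0<u_{nn}=\frac{\det D^2u}{\prod_{i<n}u_{ii}}
+\sum_{i<n}\frac{u_{in}^2}{u_{ii}} .
\]
Now apply~\eqref{basic} and the two preceding lemmas.
\end{proof}

\section{$C^2$-Estimates on Sublevel Sets}\label{sec4}
\begin{lemma}\label{pogorelov}
For every $M>0$ there is a constant $c=c(M)$ such that, for all
$R>\max\{2R_0,M+a\}$,
\[ (M-u)\,|D^2u|\le c\quad\mbox{in }\{u<M\}. \]
\end{lemma}
\begin{proof}
Since $u\ge r-a$, the compact set $S=\{x\in\overline\Omega_R:u(x)\le M\}$
is contained in $\overline{B}_{M+a}$. So it does not meet $\partial B_R$,
and~\eqref{basic} holds on $S$ with constants depending on $M$. Put
$\eta=M-u$, so that $0\le\eta\le M+a$ on $S$. For a constant $\beta>0$
chosen below, consider
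\[
W(x,\xi)=\eta\;e^{\frac\beta2|Du|^2}\,u_{\xi\xi},
\qquad x\in S,\quad|\xi|=1 .
\]
It suffices to bound $W$ at a maximum point $(x_0,\xi)$, and we may assume
$\eta(x_0)>0$. If $x_0\in\partial K$, Lemma~\ref{boundary} gives the bound.
So let $x_0\in\Omega_R$. Rotate the coordinates such that $\xi=e_1$ and
$D^2u(x_0)$ is diagonal. We may also assume $u_{11}(x_0)\ge1$.

At $x_0$, the function $\log W(\cdot,e_1)$ has vanishing gradient and
satisfies $L\log W\le0$. The first condition says that for each $i$
\begin{equation}\label{critical}
\frac{u_{11i}}{u_{11}}=\frac{u_i}{\eta}-\beta\,u_i\,u_{ii}
\qquad\mbox{(no summation)}.
\end{equation}
Differentiating~\eqref{logeq} twice with respect to $x_1$ gives, at $x_0$,
\[
Lu_{11}\ge\sum_{i,j}\frac{u_{1ij}^2}{u_{ii}u_{jj}}-c_1u_{11}^2
\ge\frac{u_{111}^2}{u_{11}^2}
+2\sum_{i>1}\frac{u_{11i}^2}{u_{11}u_{ii}}-c_1u_{11}^2 .
\]
Here $c_1$ depends only on the bounds for $Du$ and for the derivatives of
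$g$ on $S$, and not on $\beta$ or $R$. We fix $\beta=c_1+1$. Using
also~\eqref{basic}, we obtain
\begin{align*}
L\log u_{11}&=\frac{Lu_{11}}{u_{11}}
-\sum_i\frac1{u_{ii}}\,\frac{u_{11i}^2}{u_{11}^2}
\;\ge\;\sum_{i>1}\frac1{u_{ii}}\,\frac{u_{11i}^2}{u_{11}^2}-c_1u_{11},\\
L\log\eta&=-\frac{Lu}{\eta}-\sum_i\frac1{u_{ii}}\,\frac{u_i^2}{\eta^2}
\;\ge\;-\frac c\eta-\frac{c}{\eta^2u_{11}}
-\sum_{i>1}\frac1{u_{ii}}\,\frac{u_i^2}{\eta^2},\\
L\left(\tfrac\beta2|Du|^2\right)&=\beta\,(\Delta u+u_kLu_k)
\;\ge\;\beta\,u_{11}-c .
\end{align*}
By~\eqref{critical}, the two remaining sums nearly cancel:
\[
\sum_{i>1}\frac1{u_{ii}}
\left(\frac{u_{11i}^2}{u_{11}^2}-\frac{u_i^2}{\eta^2}\right)
=\sum_{i>1}\left(\beta^2u_i^2u_{ii}-\frac{2\beta u_i^2}{\eta}\right)
\ge-\frac c\eta .
\]
Adding the three inequalities, we arrive at
\[ 0\ge L\log W\ge u_{11}-c-\frac c\eta-\frac{c}{\eta^2u_{11}} . \]
Multiplication by $\eta$ gives $\eta u_{11}\le c+c/(\eta u_{11})$. Hence
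$\eta u_{11}\le c$ at $x_0$, and $W$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\rho>R_0$ and let $M=\rho+a+2$. By Lemma~\ref{C1}, $M-u^R\ge1$ on
$\overline\Omega_{\rho+1}$. So Lemma~\ref{pogorelov} and the lower bound
for the determinant in~\eqref{basic} show that for all large $R$
\begin{equation}\label{elliptic}
|u^R|+|Du^R|\le c,\qquad c^{-1}I\le D^2u^R\le c\,I
\qquad\mbox{in }\overline\Omega_{\rho+1},
\end{equation}
where $c$ depends on $\rho$. Thus the concave equation~\eqref{logeq} is
uniformly elliptic there.

For smooth solutions of such an equation, a $C^2$-bound implies a
$C^{2,\alpha}$-bound on compact subsets \cite[Section~17.4]{gt}. On a
smooth bounded domain it implies a $C^{2,\alpha}$-bound up to the boundary,
in terms of the $C^4$-norm of the boundary values (\cite{cns, kr},
\cite[Section~17.8]{gt}). In both cases Schauder theory bounds the higher
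derivatives. The interior estimate controls all derivatives of $u^R$ near
$\partial B_\rho$. Since $u^R=u_0$ on $\partial K$, the global estimate on
$\Omega_\rho$ then bounds $u^R$ in every $C^k(\overline\Omega_\rho)$,
uniformly for large $R$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a sequence
$u^{R_m}$ with $R_m\to\infty$ converges in every
$C^k(\overline\Omega_\rho)$ to a function
$u\in C^\infty(\overline\Omega)$. This function solves~\eqref{problem}. It
is strictly convex by~\eqref{elliptic}, and $|u-r|\le a$ by
Lemma~\ref{C1}.
\end{proof}

\appendix
\section{Notes}
Omitting~\eqref{extra} admits new data even outside a ball. For
$K=\overline B_1$ and $u_0=0$, the function $\uu=r+\frac1{2r}-\frac32$,
which is one of the subsolutions of \cite[Section~5]{fs}, satisfies
${\mathcal K}[\uu]\ge2^{-3n/2}r^{-n-2}$. So Theorem~\ref{main} applies to
every smooth positive $f$ below this bound with $f_z\ge0$. An example is a
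small multiple of $e^{-r^2}$, for which $|Df|/f$ is unbounded.

On the other hand, the argument of~\cite{fs} shows under~\eqref{extra} that
$D^2u$ is bounded on all of $\Omega$. This is not part of the statement of
their theorem, and our local estimates do not give it.

We used only three properties of $r$: it is Lipschitz continuous, linear on
rays from the origin, and tends to infinity. Hence Theorem~\ref{main}
remains true if $r$ is replaced by any convex function $h$ which is
positively homogeneous of degree one and positive away from the origin. In
Lemma~\ref{pogorelov} one takes $R$ so large that
$\{h\le M+a\}\subset B_R$, and in the final step
$M=\max_{\overline B_{\rho+1}}h+a+1$. This covers the cones over convex
domains proposed in the appendix of~\cite{fs}. The particular form of $g$
played no role either, so the proof applies as well to
$\det D^2u=\psi(x,u,Du)$ for any smooth $\psi>0$ with $\psi_z\ge0$.

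\end{document}
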